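\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Exam}{Example}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\T}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{On the exact distance between bound entangled states and private states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every undistillable state, with or without positive partial transposition (PPT), is at trace norm distance at least $2(k-1)/(\sqrt d+k-1)$ from every private state with key dimension $k$, where $d$ is the dimension of the smaller shield. Earlier lower bounds decay as $1/d$. For every $k$ and $d$ we construct PPT states that attain the bound. Shields of equal size suffice for all $d$ when $k\le3$, and for infinitely many $d$ for each larger $k$. The same method shows that the distillable key of a bound entangled state is at most one third of either local entropy, and that this fraction is optimal.
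\end{abstract}

\section{Introduction}

An entangled state is called {\em bound entangled} if no pure entanglement can be distilled from it by local operations and classical communication (LOCC). Entangled states with positive partial transposition (PPT) are of this kind~\cite{PPTB}, and a recent preprint gives examples whose partial transposition is not positive~\cite{Faisal}.

Bound entanglement can nevertheless yield a secret key. The states that give a perfect key upon measurement are the {\em private states}, in which the key is protected by additional systems called shields, and some PPT states approach private states as the shields grow~\cite{HHHO1,HHHO2}. Private states themselves are always distillable~\cite{HA}. It is thus natural to ask how good the approximation can be when the shields have a given dimension $d$.

For one key bit, Kim and Sanders~\cite{KS} proved that the trace norm distance is at least $1/[2(d+1)]$ for PPT states with a hermitian off-diagonal block, and they conjectured such a separation for all bound entangled states. Badzi\c{a}g et al.~\cite{BHHJS} removed the hermiticity assumption. Sakarya et al.~\cite{SWRH} tightened the bound and extended it to any key dimension $k$. The strongest result known to us is that of Das, B\"auml and Horodecki~\cite{DBH}, which gives $2(k-1)/(d+k-1)$ for all one-copy undistillable states. For fixed $k$, all of these bounds are of order $1/d$. On the other hand, the PPT states of Horodecki et al.~\cite{HPHH} lie at distance $2/(\sqrt d+1)$ from a private bit.

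Here we close this quadratic gap. We show that the least distance between an undistillable state and a private state whose smaller shield has dimension $d$ is exactly
\begin{equation}
\frac{2(k-1)}{\sqrt d+k-1}.
\label{eq:main}
\end{equation}
In particular, the states of~\cite{HPHH} are optimal among all bound entangled states. The lower bound comes from a dimension-free inequality for the Schatten $4/3$-norm, and equality comes from permutations of a finite abelian group. We also find that the largest distillable key of a bound entangled state in which one party has dimension $D$ is $(\frac13-o(1))\log D$. The best upper bound previously known to us is $\frac12\log D$~\cite{SWRH}; see~\cite{LLSS} for its analogue for channels.

Section~\ref{Sec:Private} fixes the definitions and states the closest earlier result. We prove the lower bound in Sec.~\ref{Sec:Bound} and give the states that attain it in Sec.~\ref{Sec:Examples}. Section~\ref{Sec:Key} treats the distillable key, and Sec.~\ref{Sec:Conclusion} contains a summary and the remaining questions.

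\section{Private States and Undistillable States}\label{Sec:Private}

All systems are finite dimensional, logarithms are binary, and $\|\cdot\|_p$ is the Schatten $p$-norm. Alice holds $AA'$, Bob holds $BB'$, and $\Gamma$ denotes transposition of Bob's systems. The key systems $A$ and $B$ have dimension $k\ge2$. The shields $A'$ and $B'$ have dimensions $d_A$ and $d_B$, and $d=\min\{d_A,d_B\}$. A private state~\cite{HHHO1,HHHO2} has the form
\begin{equation}
\gamma=\frac1k\sum_{i,j=0}^{k-1}\ket{ii}_{AB}\bra{jj}\otimes U_i\sigma U_j^\dagger,
\label{eq:pdit}
\end{equation}
where $\sigma$ is a state and the $U_i$ are unitaries on $A'B'$. We write an arbitrary state on these systems as
\begin{equation}
\rho=\sum_{i,j,l,m}\ket{ij}_{AB}\bra{lm}\otimes A_{ijlm},\qquad p_{ij}=\T A_{ijij},
\end{equation}
so that $p_{ij}$ is the probability of the key values $(i,j)$.

A state $\rho$ is {\em $n$-undistillable} if $(F_A\otimes F_B)\rho^{\otimes n}(F_A\otimes F_B)^\dagger$ has PPT for all linear maps $F_A$ and $F_B$ from Alice's and Bob's spaces to $\C^2$. It is undistillable if and only if it is $n$-undistillable for every $n$~\cite{PPTB}. The undistillable states include all PPT states, and they are closed under tensor powers and under conjugation by product operators, up to normalization.

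The result that we improve can be stated as follows.

\begin{Prop}[{\cite[Theorem 2]{DBH}}]\label{Prop:DBH}
Let $Q$ be a projector of rank $r$ on $A'B'$, and let
\begin{equation}
T=\frac1k\sum_{i,j}\ket{ii}\bra{jj}\otimes U_iQU_j^\dagger .
\label{eq:test}
\end{equation}
If $\rho$ is $1$-undistillable, then $\T (T\rho)\le\sqrt r/(\sqrt r+k-1)$.
\end{Prop}

The operator $T$ is a projector, and $\T(T\gamma)=1$ when $Q$ projects onto the support of $\sigma$. For two shields of dimension $d$ we have $r\le d^2$, which gives the distance $2(k-1)/(d+k-1)$ quoted above. Proposition~\ref{Prop:DBH} rests on the inequality $\|A_{iijj}\|_2\le\sqrt{p_{ij}p_{ji}}$ for $i\neq j$.

We also recall the distillable key rate $K_D(\rho)$~\cite{DW,HHHO2}. Alice and Bob apply an LOCC protocol to $\rho^{\otimes n}$ and output keys $K_A,K_B\in\{0,\dots,k-1\}$. Eve holds a purifying system $E$ and the public transcript $M$. The protocol has error $\varepsilon$ if its output $\omega$ satisfies
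\begin{equation}
\Big\|\,\omega_{K_AK_BME}-\frac1k\sum_i\ket{ii}\bra{ii}\otimes\sum_m\ket m\bra m\otimes\tau_m\Big\|_1\le\varepsilon
\label{eq:security}
\end{equation}
for some $\tau_m\ge0$ with $\sum_m\T\tau_m=1$. Then $K_D(\rho)$ is the supremum of the rates $\frac1n\log k$ that can be approached with $n\to\infty$ and $\varepsilon\to0$.

\section{Undistillable states and the optimal lower bound}\label{Sec:Bound}

The following lemma limits the coherence between two key values in terms of the probability of a key error.

\begin{Lem}\label{Lem:main}
Let $\rho$ be undistillable and let $i\ne j$. Then
\begin{equation}
\|A_{iijj}\|_{4/3}\le\sqrt{p_{ij}p_{ji}},
\label{eq:43}
\end{equation}
and for every projector $\Pi$ on $A'$,
\begin{equation}
\|(\Pi\otimes I)A_{iijj}\|_1\le\sqrt{\rank\Pi}\,\sqrt{p_{ij}p_{ji}}.
\label{eq:local}
\end{equation}
The same holds for projectors on $B'$. If $\rho$ is only $n$-undistillable, these inequalities hold with their right-hand sides multiplied by $2^{1/(2n)}$.
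\end{Lem}

An operator $X$ on $\C^d\otimes\C^d$ satisfies $\|X\|_1\le d\|X\|_2$, but $\|X\|_1\le\sqrt d\,\|X\|_{4/3}$. This is the source of the quadratic improvement. The proof starts by filtering the shields with product vectors, as in~\cite{HA,DBH}. The new step is to let one of Alice's vectors depend linearly on a random vector of Bob's. This gives two weighted estimates, which we combine as in the classical proof of Littlewood's $4/3$ inequality~\cite{Littlewood}.

\begin{proof}[Proof of Lemma~\ref{Lem:main}]
Write $X=A_{iijj}$, $C=A_{ijij}$ and $C'=A_{jiji}$. Let $R_A$ on $A'$ and $R_B$ on $B'$ be positive definite operators with
\[
R_A\ge\T_{B'}C,\qquad R_B\ge\T_{A'}C'.
\]

Suppose first that $\rho$ is $1$-undistillable. For arbitrary vectors $a,a'$ of $A'$ and $b,b'$ of $B'$, take
\[
F_A=\ket0\bra{i,a}+\ket1\bra{j,a'},\qquad F_B=\ket0\bra{i,b}+\ket1\bra{j,b'}.
\]
The filtered two-qubit operator has PPT. The principal minor of its partial transpose on $\ket{01},\ket{10}$ gives
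\begin{equation}
|\bra{a,b}X\ket{a',b'}|^2\le\bra{a,b'}C\ket{a,b'}\,\bra{a',b}C'\ket{a',b}.
\label{eq:filter}
\end{equation}
Replacing $a$ by $R_A^{-1/2}a$, we see that Eq.~(\ref{eq:filter}) remains true with $X$ and $C$ replaced by
\[
\tilde X=(R_A^{-1/2}\otimes I)X,\qquad \tilde C=(R_A^{-1/2}\otimes I)C(R_A^{-1/2}\otimes I),
\]
and we have $\T_{B'}\tilde C\le I$.

Fix $a'$ and $b$. Put $\delta=\bra{a',b}C'\ket{a',b}$, and define a linear map $Y$ from $B'$ to $A'$ by $\bra aY\ket{b'}=\bra{a,b}\tilde X\ket{a',b'}$. The choice $b'=g$, $a=Yg$ gives
\[
\|Yg\|^4\le\delta\,\bra{Yg,g}\tilde C\ket{Yg,g}.
\]
Now let $g$ be a standard complex Gaussian vector. Then $\mathbb E\ket g\bra g=I$ and $\mathbb E\ket{g,g}\bra{g,g}=I+\mathbb F\le2I$, where $\mathbb F$ is the swap operator. Hence
\[
\|Y\|_2^4=\big(\mathbb E\|Yg\|^2\big)^2\le\mathbb E\|Yg\|^4
\le2\delta\,\T\big[\tilde C(YY^\dagger\otimes I)\big]\le2\delta\,\|Y\|_2^2,
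\]
so that $\|Y\|_2^2\le2\delta$. Summing over $a'$ and $b$ in orthonormal bases, we obtain
\begin{equation}
\|(R_A^{-1/2}\otimes I)X\|_2^2\le2\T C'.
\label{eq:one}
\end{equation}

Next suppose that $\rho$ is $n$-undistillable. The state $\rho^{\otimes n}$ is $1$-undistillable, and its blocks for the key values $(i,\dots,i)$ and $(j,\dots,j)$ are $X^{\otimes n}$, $C^{\otimes n}$ and $C'^{\otimes n}$. We apply Eq.~(\ref{eq:one}) to it with the weight $R_A^{\otimes n}$ and take the $n$th root. With $\theta=2^{1/n}$, this gives the first of the inequalities
\begin{equation}
\|(R_A^{-1/2}\otimes I)X\|_2^2\le\theta p_{ji},\qquad
\|(I\otimes R_B^{-1/2})X\|_2^2\le\theta p_{ij}.
\label{eq:weighted}
\end{equation}
The second follows by exchanging Alice and Bob. By the Cauchy--Schwarz inequality,
\[
\|(R_A^{-1/4}\otimes R_B^{-1/4})X\|_2^2
=\T\big[X^\dagger(R_A^{-1/2}\otimes I)(I\otimes R_B^{-1/2})X\big]\le\theta\sqrt{p_{ij}p_{ji}}.
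\]
H\"older's inequality now yields
\begin{align*}
\|X\|_{4/3}&\le\|R_A^{1/4}\otimes R_B^{1/4}\|_4\,\|(R_A^{-1/4}\otimes R_B^{-1/4})X\|_2\\
&\le\sqrt\theta\,\big(\T R_A\cdot\T R_B\cdot p_{ij}p_{ji}\big)^{1/4},\\
\|(\Pi\otimes I)X\|_1&\le\|\Pi\otimes R_B^{1/2}\|_2\,\|(I\otimes R_B^{-1/2})X\|_2\\
&\le\sqrt\theta\,\big(\rank\Pi\cdot\T R_B\cdot p_{ij}\big)^{1/2}.
\end{align*}
Let $R_A$ and $R_B$ decrease to $\T_{B'}C$ and $\T_{A'}C'$, whose traces are $p_{ij}$ and $p_{ji}$. This proves the claims for $n$-undistillable states, the case of $B'$ being symmetric. For undistillable states, let $n\to\infty$.
\end{proof}

We pass from Lemma~\ref{Lem:main} to the distance by means of the test~(\ref{eq:test}) of~\cite{DBH}.

\begin{Thm}\label{Thm:bound}
Let $\gamma$ be a private state as in Eq.~(\ref{eq:pdit}), let $r=\rank\sigma$, and put $\lambda=\min\{\sqrt d,\,r^{1/4}\}$. Every undistillable state $\rho$ satisfies
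\begin{equation}
\|\rho-\gamma\|_1\ge\frac{2(k-1)}{\lambda+k-1}\ge\frac{2(k-1)}{\sqrt d+k-1},
\qquad
\|\sqrt\rho\sqrt\gamma\|_1^2\le\frac{\lambda}{\lambda+k-1}.
\end{equation}
For $n$-undistillable $\rho$, the two bounds in terms of $\lambda$ hold with $2^{1/(2n)}\lambda$ in place of $\lambda$.
\end{Thm}

\begin{proof}
Let $Q$ project onto the support of $\sigma$, and put $f=\T(T\rho)$ and $p=\sum_ip_{ii}$. For $i\ne j$, Lemma~\ref{Lem:main}, with $\Pi$ the identity on the smaller shield, gives
\[
|\T(U_jQU_i^\dagger A_{iijj})|\le\min\big\{\|A_{iijj}\|_1,\ \|Q\|_4\|A_{iijj}\|_{4/3}\big\}
\le\lambda\,\frac{p_{ij}+p_{ji}}2 .
\]
Therefore
\[
kf=\sum_{i,j}\T(U_jQU_i^\dagger A_{iijj})\le p+\lambda(1-p).
\]
Since $T\le\sum_i\ket{ii}\bra{ii}\otimes I$, we have $f\le p$. As $\lambda\ge1$, it follows that $kf\le f+\lambda(1-f)$, that is, $f\le\lambda/(\lambda+k-1)$. The measurement $\{T,I-T\}$ accepts $\gamma$ with certainty, so monotonicity of the trace norm distance and of the fidelity gives $\|\rho-\gamma\|_1\ge2(1-f)$ and $\|\sqrt\rho\sqrt\gamma\|_1^2\le f$. The proof for $n$-undistillable states is the same.
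\end{proof}

Thus $\sqrt r$ in Proposition~\ref{Prop:DBH} can be replaced by $r^{1/4}$ for undistillable states. Under the one-copy hypothesis of that proposition it can be replaced by $\sqrt2\,r^{1/4}$, which is smaller whenever $r>4$.

We note that Theorem~\ref{Thm:bound} is incompatible with a claim in the arXiv version of~\cite{RSCH}, where states at distance $2(k-1)/(d+k-1)$ from a private state are said to have PPT. The argument there (Lemma~3 and Appendix~B) takes two operators $X$ and $Y=\sqrt d\,X^\Gamma$, both of trace norm one, to be invariant under $\Gamma$. This is impossible for $d>1$.

\section{PPT states that attain the bound}\label{Sec:Examples}

We first describe how much noise turns a private state into a PPT state. The next lemma adapts to $k$ key values the recipe used for private bits in~\cite{HPHH,BCHW}.

\begin{Lem}\label{Lem:noise}
Let $\gamma$ be as in Eq.~(\ref{eq:pdit}) with $\sigma$ maximally mixed. Put
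\[
W_{ij}=(U_iU_j^\dagger)^\Gamma,\qquad L_{ij}=\sqrt{W_{ij}W_{ij}^\dagger},\qquad
t=\frac1{kd_Ad_B}\sum_{i\ne j}\|W_{ij}\|_1 .
\]
If $L_{ij}^\Gamma\ge0$ for all $i\ne j$, then
\begin{equation}
\rho=\frac1{1+t}\Big(\gamma+\frac1{kd_Ad_B}\sum_{i\ne j}\ket{ij}\bra{ij}\otimes L_{ij}^\Gamma\Big)
\label{eq:rho}
\end{equation}
is a PPT state, and $\|\rho-\gamma\|_1=2t/(1+t)$.
\end{Lem}

\begin{proof}
The term added to $\gamma$ is positive, has trace $t$, and is orthogonal to $\gamma$. So $\rho$ is a state at the stated distance. Up to a positive factor, $\rho^\Gamma$ is the direct sum of the operators $\ket{ii}\bra{ii}\otimes I$ and, for $i<j$, of the blocks
\[
\left[\begin{array}{cc}L_{ij}&W_{ij}\\ W_{ji}&L_{ji}\end{array}\right]
=\left[\begin{array}{cc}(W_{ij}W_{ij}^\dagger)^{1/2}&W_{ij}\\ W_{ij}^\dagger&(W_{ij}^\dagger W_{ij})^{1/2}\end{array}\right]
\]
on the key vectors $\ket{ij},\ket{ji}$. These blocks are positive by the singular value decomposition of $W_{ij}$.
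\end{proof}

The value~(\ref{eq:main}) corresponds to $t=(k-1)/\sqrt d$. To reach it, all the quotients $U_iU_j^\dagger$ must be extremal at once. The following algebraic condition ensures this.

\begin{Lem}\label{Lem:group}
Let $P_0,\dots,P_{k-1}$ be idempotent endomorphisms of a finite abelian group $G$ such that
\begin{equation}
\im(P_iP_j)=\im P_i\cap\ker P_j\qquad\text{for all }i\ne j.
\label{eq:cond}
\end{equation}
Then the groups $\im P_i$ have a common order $d_A$, and there are permutation matrices $U_i$ on $\C^{d_A}\otimes\C^{|G|/d_A}$ that satisfy the hypothesis of Lemma~\ref{Lem:noise} with $t=(k-1)/\sqrt{d_A}$.
\end{Lem}

\begin{proof}
Let $G_{ij}$ be the subgroup in Eq.~(\ref{eq:cond}). The restriction of $P_i$ to $\im P_j$ has image $G_{ij}$ and kernel $G_{ji}$. Hence $|\im P_j|=|G_{ij}||G_{ji}|$. This is symmetric in $i$ and $j$, so all images have the same order $d_A$.

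Put $\bar P_i=1-P_i$. For each $i$, label the standard basis of $A'$ by $\im P_i$ and that of $B'$ by $\ker P_i$, in any way. Label the product basis also by $G$. Since $G=\im P_i\oplus\ker P_i$, the formula $U_i\ket v=\ket{P_iv,\bar P_iv}$ defines a permutation matrix. For $i\ne j$,
\[
W_{ij}=\sum_{v\in G}\ket{\alpha(v)}\bra{\beta(v)},\qquad
\alpha(v)=(P_iv,\bar P_jv),\quad\beta(v)=(P_jv,\bar P_iv).
\]
The homomorphisms $\alpha$ and $\beta$ have kernels $G_{ji}$ and $G_{ij}$, which intersect trivially. Thus each coset of $G_{ij}\oplus G_{ji}$ contributes to $W_{ij}$ a block of ones of size $|G_{ij}|\times|G_{ji}|$, and different cosets occupy disjoint rows and disjoint columns. There are $|G|/d_A$ blocks, each with the single non-zero singular value $\sqrt{d_A}$. So $\|W_{ij}\|_1=|G|/\sqrt{d_A}$, which gives the value of $t$.

For $u\in G_{ij}$ we have $\alpha(u)=(u,u)$. The block structure therefore shows that
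\[
L_{ij}=\frac{\sqrt{d_A}}{|G_{ij}|}\sum_{(x,y)\in\im\alpha}\ \sum_{u\in G_{ij}}\ket{x+u,y+u}\bra{x,y}.
\]
By Eq.~(\ref{eq:cond}), every $u\in G_{ij}$ equals $P_iP_jv$ for some $v$, and then $\alpha(P_jv)=(u,0)$. Hence $\im\alpha$ contains $G_{ij}\times G_{ij}$. After partial transposition we may thus replace $y$ by $y-u$, and we get
\[
L_{ij}^\Gamma=\frac{\sqrt{d_A}}{|G_{ij}|}\sum_{u\in G_{ij}}\ \sum_{(x,y)\in\im\alpha}\ket{x+u,y-u}\bra{x,y}.
\]
The inner sums form a unitary representation of $G_{ij}$ on the span of $\im\alpha$. Its average is an orthogonal projector, so $L_{ij}^\Gamma\ge0$.
\end{proof}

\begin{Exam}(Any key and shield dimension)\label{Ex:sum}

Let $G=\Z_d^k$, with standard generators $e_0,\dots,e_{k-1}$, and put
\begin{equation}
P_iv=(v_0+\dots+v_i)\,e_i .
\end{equation}
For the key value $i$, Alice's shield thus holds the $i$th partial sum of $v$, and Bob's shield holds the coordinates other than $v_i$. For $i<j$ we have $P_ie_j=0$ and $P_je_i=e_j$. It follows that
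\begin{align*}
\im(P_iP_j)&=0=\im P_i\cap\ker P_j,\\
\im(P_jP_i)&=\im P_j=\im P_j\cap\ker P_i .
\end{align*}
So Lemma~\ref{Lem:group} applies, with $d_A=d$ and $d_B=d^{k-1}$.
\end{Exam}

\begin{Exam}(Shields of equal dimension)\label{Ex:fermi}

Let $k\ge3$ and $s=k-2$. Let $c_1,\dots,c_s$ be the annihilation operators of $s$ fermionic modes in the occupation number basis. They are integer matrices of size $2^s$ with anticommutators $\{c_a,c_b\}=0$ and $\{c_a,c_b^\dagger\}=\delta_{ab}$. Let $\Theta$ be the diagonal projector onto even particle number. With $c_{s+1}=0$, put
\[
h_i=c_i^\dagger-\sum_{l<i}c_l\qquad(1\le i\le k-1).
\]
Then $h_i^2=0$, $\{\Theta,h_i\}=h_i$, and $\{h_i,h_j\}=-1$ for $i\ne j$. Hence
\begin{equation}
P_0=1-\Theta,\qquad P_i=\Theta+h_i\quad(1\le i\le k-1)
\end{equation}
are idempotent integer matrices. We let them act on $G=\Z_q^{2^s}$, for any integer $q\ge2$.

To check Eq.~(\ref{eq:cond}), take $i<j$ and put $N=P_i+P_j-1$. If $i=0$, then $N=h_j$, and we set $H=-h_l$ for some $l\notin\{0,j\}$. If $i\ge1$, then $N=(2\Theta-1)+h_i+h_j$, and we set $H=-h_j$. Since $2\Theta-1$ squares to $1$ and anticommutes with every $h_l$, in both cases
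\[
N^2=0,\qquad NH+HN=1.
\]
The rest of the argument is symmetric in $i$ and $j$. Idempotence gives $NP_j=P_iP_j=P_iN$ and $NP_i=P_jP_i$. Thus $P_jP_iP_j=N^2P_j=0$, so $\im(P_iP_j)\subseteq\im P_i\cap\ker P_j$. Conversely, if $u\in\im P_i\cap\ker P_j$, then $Nu=0$, so $u=NHu$ and
\[
u=P_iu=P_iNHu=P_iP_jHu .
\]
Lemma~\ref{Lem:group} therefore applies, with $d_A=d_B=|\im P_0|=q^{2^{k-3}}$.
\end{Exam}

These two examples show that Theorem~\ref{Thm:bound} is sharp.

\begin{Thm}\label{Thm:exact}
Let $2\le d=d_A\le d_B$. The minimum of $\|\rho-\gamma\|_1$ over private states $\gamma$ and PPT states $\rho$ equals $2(k-1)/(\sqrt d+k-1)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k=2$ or $k=3$;
\item[(ii)] $d_B\ge d^{k-1}$;
\item[(iii)] $k\ge4$ and $d=q^{2^{k-3}}$ for an integer $q$.
\end{enumerate}
For any fixed $k$, and any $d_B\ge d$, the minimum is $(2(k-1)+o(1))/\sqrt d$ as $d\to\infty$. The same statements hold for the minimum over all undistillable states $\rho$.
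\end{Thm}

\begin{proof}
The lower bound is Theorem~\ref{Thm:bound}. Embedding the shields into larger spaces preserves private states, PPT and distances. Hence Example~\ref{Ex:sum} gives (ii) and the case $k=2$, and Example~\ref{Ex:fermi} gives (iii) and the case $k=3$. For the asymptotic statement with $k\ge4$, apply (iii) to the largest integer $d'\le d$ of the form $q^{2^{k-3}}$, and note that $d'/d\to1$.
\end{proof}

For $k=2$, this distance was already reached in~\cite{HPHH}, and only its optimality is new. The states of Example~\ref{Ex:fermi} have $r=d^2$, so the term $r^{1/4}$ in Theorem~\ref{Thm:bound} is also attained. They give equality in Eq.~(\ref{eq:43}) with $A_{iijj}$ proportional to a unitary, so the exponent $4/3$ cannot be lowered.

The equal shields of Example~\ref{Ex:fermi} grow very quickly with $k$. If we give up exact optimality, polynomial growth is enough.

\begin{Exam}(Equal shields and a large key)\label{Ex:code}

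Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On $\C^2\otimes\C^2$, put
\[
V_0=I,\qquad V_a=\exp\Big(\frac{\mathrm i\pi}4\sum_{b\in\{1,2,3\}\setminus\{a\}}\sigma_b\otimes\sigma_b\Big)\quad(a=1,2,3).
\]
For $a\ne b$ we have $V_aV_b^\dagger=\frac12(I+\mathrm iJ_1)(I+\mathrm iJ_2)$, where $J_1=\pm\sigma_c\otimes\sigma_c$ and $J_2=\pm\sigma_e\otimes\sigma_e$ with $c\ne e$. Since $(J_1J_2)^\Gamma=-J_1^\Gamma J_2^\Gamma$,
\[
(V_aV_b^\dagger)^\Gamma=(I+\mathrm iJ_1^\Gamma)\,\frac{I+J_1^\Gamma J_2^\Gamma}2 .
\]
The two factors commute. The first is $\sqrt2$ times a unitary, and the second is a rank-two projector of the form $\frac12(I\pm\sigma_f\otimes\sigma_f)$. So the absolute value of $(V_aV_b^\dagger)^\Gamma$ has PPT and has trace $4/\sqrt2$. For $a=b$ it is the identity, with trace $4$.

Now let $d_A=d_B=d=2^n$, and let each $U_i$ be a tensor product of $n$ of the $V_a$, all chosen independently and uniformly. Every $L_{ij}$ is a tensor product of PPT operators, so Lemma~\ref{Lem:noise} applies. The mean value of $t$ is
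\begin{equation}
(k-1)\Big(\frac{1+3/\sqrt2}4\Big)^n=(k-1)\,d^{-\kappa},\qquad
\kappa=\log\frac4{1+3/\sqrt2}>0.3575 .
\end{equation}
Some choice therefore has $t\le(k-1)d^{-\kappa}$. Thus equal shields of dimension $O((k/\varepsilon)^{2.8})$ suffice for distance $\varepsilon\le1$, while Theorem~\ref{Thm:bound} shows that $d\ge((k-1)/\varepsilon)^2$ is necessary.
\end{Exam}

\section{The largest key rate of bound entangled states}\label{Sec:Key}

By Theorem~\ref{Thm:bound}, each key bit of a nearly private undistillable state needs two shield qubits on each side. A key distillation protocol may use shields of any dimension, so to bound its rate we prove an entropic form of this statement. We write $S$ for the von Neumann entropy.

\begin{Thm}\label{Thm:key}
Every undistillable state $\rho$ of two systems $A_0$ and $B_0$ satisfies
\begin{equation}
K_D(\rho)\le\min\Big\{\frac{S(\rho_{A_0})}3,\ \frac{S(\rho_{B_0})}3,\ \frac{S(\rho)}4\Big\}.
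\end{equation}
\end{Thm}

\begin{proof}
Consider a protocol on $n$ copies with key dimension $k\ge2$ and error $\varepsilon\le1$. We may assume that Alice and Bob keep all discarded systems and unannounced outcomes coherently in $A'$ and $B'$, and that they obtain their keys by finally measuring $A$ and $B$. This does not change $\omega$. For the transcript $m$, the unnormalized state before this measurement is then a vector
\[
\sum_{i,j}\ket{ij}_{AB}\ket{\psi_{mij}}_{A'B'E},
\]
obtained from the purification of $\rho^{\otimes n}$ by a product of local operators. Its marginal on $ABA'B'$ is therefore undistillable. Lemma~\ref{Lem:main} is homogeneous, so it applies to the blocks $X_{mij}=\T_E\ket{\psi_{mii}}\bra{\psi_{mjj}}$ with the weights $p_{mij}=\|\psi_{mij}\|^2$. Put $p=\sum_{m,i}p_{mii}$.

Enlarging the shields if necessary, let $\phi_m$ be a vector of $A'B'E$ that purifies $\tau_m$. The two states in Eq.~(\ref{eq:security}) have root fidelity at least $1-\varepsilon/2$. By Uhlmann's theorem there are thus unitaries $U_{mi}$ on $A'B'$ such that the vectors $\chi_{mi}=U_{mi}\psi_{mii}$ satisfy $\sum_{m,i}\langle\phi_m|\chi_{mi}\rangle/\sqrt k\ge1-\varepsilon/2$. Expanding the squares gives
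\[
\sum_{m,i}\|\chi_{mi}-\phi_m/\sqrt k\|^2+(1-p)\le\varepsilon .
\]
The mean $\bar\chi_m=\frac1k\sum_j\chi_{mj}$ minimizes the sum of squared distances to the $\chi_{mi}$, so
\begin{equation}
\sum_{m,i}\|\chi_{mi}-\bar\chi_m\|^2\le\varepsilon,\qquad1-p\le\varepsilon .
\label{eq:mean}
\end{equation}

For each non-zero $\psi_{mii}$, consider the marginals of the normalized vector, and define $\Pi_{mi}$ in one of two ways:
\begin{enumerate}
\item[(a)] the spectral projector of the $A'$ marginal for eigenvalues at least $k^{-2}$, tensored with $I_{B'}$;
\item[(b)] the spectral projector of the $A'B'$ marginal for eigenvalues at least $k^{-4}$.
\end{enumerate}
Set $\Pi_{mi}=0$ if $\psi_{mii}=0$. The spectral projectors have rank at most $k^2$ and $k^4$, respectively. By Eq.~(\ref{eq:local}) in case (a), and by Eq.~(\ref{eq:43}) and H\"older's inequality in case (b),
\[
\|\Pi_{mi}X_{mij}\|_1\le k\sqrt{p_{mij}p_{mji}}\qquad(i\ne j).
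\]
In either case, the total weight of the large eigenvalues is
\[
w=\sum_{m,i}\bra{\psi_{mii}}\Pi_{mi}\ket{\psi_{mii}}=\sum_{m,i}\bra{\chi_{mi}}U_{mi}\Pi_{mi}\ket{\psi_{mii}} .
\]
By Eq.~(\ref{eq:mean}) and the Cauchy--Schwarz inequality, replacing $\chi_{mi}$ by $\bar\chi_m$ changes the last sum by at most $\sqrt\varepsilon$. Separating the terms with $j=i$, we find
\[
w\le\sqrt\varepsilon+\frac wk+\frac1k\sum_m\sum_{i\ne j}\big|\T(U_{mj}^\dagger U_{mi}\Pi_{mi}X_{mij})\big|
\le\sqrt\varepsilon+\frac w2+(1-p).
\]
Hence $w\le4\sqrt\varepsilon$, and the small eigenvalues have total weight $p-w\ge1-5\sqrt\varepsilon$. Their contribution to the entropy gives, in the two cases,
\begin{align}
S(A'|K_AK_BM)&\ge2(1-5\sqrt\varepsilon)\log k,\label{eq:Sa}\\
S(A'B'|K_AK_BM)&\ge4(1-5\sqrt\varepsilon)\log k.\label{eq:Sab}
\end{align}

The protocol does not change the marginal on $E$, and $A'B'E$ is pure given $K_AK_BM$. Therefore
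\[
nS(\rho)=S(E)\ge S(E|K_AK_BM)=S(A'B'|K_AK_BM),
\]
and Eq.~(\ref{eq:Sab}) gives $K_D(\rho)\le S(\rho)/4$.

The entanglement entropy between Alice and all other systems does not increase on average under LOCC~\cite{BBPS}. We use this fact twice, first for the protocol and then for Alice's final measurement, which we perform after Bob's. Together with data processing for the mutual information, it gives
\begin{align*}
nS(\rho_{A_0})\ge S(AA'|M)&=I(AA':K_B|M)+S(AA'|K_BM)\\
&\ge I(K_A:K_B|M)+S(A'|K_AK_BM).
\end{align*}
By Eq.~(\ref{eq:security}) and the continuity of conditional entropy~\cite{AF}, $I(K_A:K_B|M)\ge(1-O(\varepsilon))\log k-O(1)$, with absolute constants. Equation~(\ref{eq:Sa}) now gives $K_D(\rho)\le S(\rho_{A_0})/3$. The same argument applies to Bob.
\end{proof}

The states of Sec.~\ref{Sec:Examples} show that the fraction $1/3$ cannot be improved.

\begin{Thm}\label{Thm:third}
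Let $K(D)$ be the supremum of $K_D(\rho)$ over PPT states, or over undistillable states, in which Alice's system has dimension $D$. Then, as $D\to\infty$,
\begin{equation}
\tfrac13\log D-\tfrac23\log\log D-O(1)\le K(D)\le\tfrac13\log D .
\end{equation}
If Bob's system must also have dimension $D$, the supremum is at least $0.263\log D$ for all large $D$.
\end{Thm}

\begin{proof}
The upper bound follows from Theorem~\ref{Thm:key}. For the lower bounds, measure the key systems of the state~(\ref{eq:rho}). The Devetak--Winter bound~\cite{DW} states that $K_D(\rho)\ge S(K_A|E)-S(K_A|K_B)$. The keys differ with probability $t/(1+t)\le t$, so Fano's inequality gives $S(K_A|K_B)\le1+t\log k$. Conditioned on their agreement, $K_A$ is uniform and independent of $E$, because $\gamma$ is private. Concavity of the conditional entropy then gives $S(K_A|E)\ge(1-t)\log k$. Thus
\[
K_D(\rho)\ge(1-2t)\log k-1 .
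\]
In Example~\ref{Ex:sum}, take $\ell=\lceil\log D\rceil$, $k=\lfloor(D/\ell^2)^{1/3}\rfloor$ and $d=k^2\ell^2$. Then $kd\le D$ and $t\le1/\ell$, so $K_D(\rho)\ge\log k-3$. This proves the first claim.

In Example~\ref{Ex:code}, take $n=\lfloor(\log D)/(1+\kappa)\rfloor$ and $k=\lfloor2^{\kappa n}/n\rfloor$. Then $kd\le D$ and $t\le1/n$, so $K_D(\rho)\ge\kappa n-O(\log n)$. The second claim follows because $\kappa/(1+\kappa)>0.263$.
\end{proof}

\section{Conclusions}\label{Sec:Conclusion}

We have determined how closely bound entanglement can approximate a private state, as a function of the key dimension and of the smaller shield dimension. The optimum is attained by PPT states, so bound entangled states without PPT offer no advantage for this task. We have also shown that the distillable key of a bound entangled state is at most one third of either local entropy, and that PPT states approach this fraction.

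Some questions remain when both parties have the same dimension. For $k\ge4$ we have found the exact distance only for special values of $d$, and its leading term for fixed $k$ otherwise. The largest key on $\C^D\otimes\C^D$ lies between $0.263\log D$ and $\frac13\log D$ for large $D$, and we have not determined the constant. We also do not know whether the fraction $1/4$ in Theorem~\ref{Thm:key} is optimal.

\end{document}
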